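\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\CM}{\mathbb C}
\newcommand{\RM}{\mathbb R}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Rr}{\mathcal R}
\newcommand{\dO}{d_\Omega}
\newcommand{\dOH}{d_\Omega^H}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[H\"older continuity of the spectra: a short proof]{A Short Proof of the H\"older Continuity of the Spectra for Aperiodic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beckus, Bellissard and Cornean showed that the spectrum of a strongly pattern equivariant Hamiltonian on a lattice is a H\"older continuous function of the underlying subshift. We derive their theorem from a single estimate: an explicit isometry almost intertwines a Hamiltonian of one subshift with a direct sum of Hamiltonians of the other. Neither the range nor the radius of influence enters this estimate. It therefore also covers infinite range, as well as coefficients that are merely H\"older continuous on the configuration space.
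\end{abstract}

\maketitle

\section{Introduction}

The spectrum of an electron in an aperiodic solid is often computed by replacing the solid with a periodic one that has nearly the same local patterns. Such approximations converge because the spectrum depends continuously on the associated dynamical system \cite{BBdN18}. For lattice models, Beckus, Bellissard and Cornean \cite{BBC19} obtained a rate: if the coefficients of the Hamiltonian are local and $\beta$-H\"older continuous, then the spectrum is $\beta$-H\"older continuous in the subshift.

The purpose of this note is to give a short proof of that theorem. The only result used without proof is the following consequence of the spectral theorem. For a bounded self-adjoint operator $A$ and $E\in\RM$,
\begin{equation}\label{eq:dist}
\dist\big(E,\sigma(A)\big)=\inf_{\|\varphi\|=1}\|(A-E)\varphi\|.
\end{equation}

\subsection{The class of models}

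Let $\Ll=M\ZM^d$, where $M$ is an invertible real $d\times d$ matrix. Besides the Euclidean norm $|x|$ of $x=Mm\in\Ll$, we use $[x]_\infty:=\max_j|m_j|$ and $[x]_1:=\sum_j|m_j|$. They satisfy
\[
[x]_\infty\le[x]_1\le\kappa\,|x|,\qquad \kappa:=\max\big\{1,\sqrt d\,\|M^{-1}\|_\op\big\}.
\]
Put $Q_r:=\{x\in\Ll:[x]_\infty\le r\}$.

Given a compact metric space $(\Aa,d_\Aa)$, the configuration space $\Omega:=\Aa^\Ll$ carries the shifts $(T^x\xi)(y):=\xi(y-x)$ and the metric
\begin{equation}\label{eq:metric}
\dO(\xi,\eta):=\min\Big\{1,\ \inf\Big\{\tfrac1r:\ r>0,\ d_\Aa\big(\xi(y),\eta(y)\big)\le\tfrac1r\text{ for all }y\in Q_r\Big\}\Big\}.
\end{equation}
A \emph{subshift} is a non-empty, closed, shift invariant subset of $\Omega$. We write $\dOH$ for the Hausdorff distance between subshifts and $d_H$ for the Hausdorff distance between compact subsets of $\RM$.

Fix $0<\beta\le1$. A \emph{Hamiltonian} is a family $H=(H_\xi)_{\xi\in\Omega}$ of self-adjoint operators on $\Hh:=\ell^2(\Ll)\otimes\CM^N$ of the form
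\begin{equation}\label{eq:Ham}
(H_\xi\psi)(x)=\sum_{h\in\Rr}t_h(T^{-x}\xi)\,\psi(x-h).
\end{equation}
Here $\Rr\subseteq\Ll$ is the \emph{range}, and the coefficients $t_h:\Omega\to M_N(\CM)$ are continuous, not identically zero, and satisfy
\[
\|H\|_\beta:=\sum_{h\in\Rr}\|t_h\|_\infty\,(1+|h|^2)^{\beta/2}<\infty,\qquad \|t_h\|_\infty:=\sup_{\xi\in\Omega}\|t_h(\xi)\|_\op .
\]
The spectrum of $H$ over a subshift $\Xi$ is $\sigma(H_\Xi):=\overline{\bigcup_{\xi\in\Xi}\sigma(H_\xi)}$.

Following \cite{BBC19}, $H$ is called \emph{strongly pattern equivariant with $\beta$-H\"older continuous coefficients} if there are $c_h\ge0$ and $R_h\ge1$ such that
\begin{equation}\label{eq:PE}
\|t_h(\xi)-t_h(\eta)\|_\op\le c_h\max_{y\in Q_{R_h}}d_\Aa\big(\xi(y),\eta(y)\big)^\beta,\qquad h\in\Rr,\quad \xi,\eta\in\Omega .
\end{equation}
The \emph{radius of influence} and the \emph{hopping constant} are
\begin{equation}\label{eq:Chop}
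R_H:=\sup_{h\in\Rr}R_h,\qquad C_{hop}:=\max\Big\{1,\ \sup_{h\in\Rr}\frac{c_h}{\|t_h\|_\infty}\Big\}.
\end{equation}
Both are finite when $\Rr$ is finite. The normalization of $C_{hop}$ is discussed in Remark~\ref{rem:norm}.

\subsection{A description of the main results}

Throughout, $\Xi$ and $\Theta$ are arbitrary subshifts and $C_{d,\Ll}:=10\kappa$. We begin with finite alphabets.

\begin{proposi}[{\cite[Proposition~1.1]{BBC19}}]\label{prop:finite}
Let $\Aa$ be finite with the discrete metric. If $H$ has finite range and each $t_h(\xi)$ depends only on the restriction of $\xi$ to $Q_R$, where $R\ge1$, then
\[
d_H\big(\sigma(H_\Xi),\sigma(H_\Theta)\big)\le 2\,C_{d,\Ll}\,R\,\|H\|_1\,\dOH(\Xi,\Theta).
\]
\end{proposi}

This is a special case of the main theorem, in which $\Aa$ is any compact metric space.

\begin{theo}[{\cite[Theorem~1.2]{BBC19}}]\label{th:main}
If $H$ has finite range and satisfies \eqref{eq:PE}, then
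\begin{align}
d_H\big(\sigma(H_\Xi),\sigma(H_\Theta)\big)
&\le\Big(2\sum_{h\in\Rr}c_h+8\kappa\,R_H^\beta\,\|H\|_\beta\Big)\,\dOH(\Xi,\Theta)^\beta\label{eq:main1}\\
&\le C_{d,\Ll}\,C_{hop}\,\|H\|_\beta\,R_H^\beta\,\dOH(\Xi,\Theta)^\beta.\label{eq:main2}
\end{align}
\end{theo}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Condition \eqref{eq:PE} holds with $\beta=1$, $R_h=R$ and $c_h=2\|t_h\|_\infty$. Apply \eqref{eq:main2} with $C_{hop}=2$.
\end{proof}

\begin{rem}\label{rem:norm}
In the arXiv text of \cite{BBC19}, the hopping constant is introduced as $C':=\max\{1,\sup_hc_h\}$. The proof there uses it as in \eqref{eq:Chop}: a factor $\|t_h\|_\infty$ is inserted in step~(iii) of the proof of Proposition~4.4. A correction of this kind is necessary, because \eqref{eq:main2} is false in general with $C'$ in place of $C_{hop}$.

To see this, take $\Aa=[0,1]$, $\beta=N=1$, $\Rr=\{0\}$ and $t_0(\xi)=\min\{\xi(0),\varepsilon\}$ with $0<\varepsilon<1$. Then $C'=R_H=1$ and $\|H\|_1=\varepsilon$. The constant configurations $0$ and $\varepsilon$ form two subshifts at distance $\varepsilon$, with spectra $\{0\}$ and $\{\varepsilon\}$. The bound would read $\varepsilon\le C_{d,\Ll}\,\varepsilon^2$, which fails for small $\varepsilon$ whatever the value of $C_{d,\Ll}$.

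The class of Hamiltonians in Theorem~\ref{th:main} is the same under both conventions, and \eqref{eq:main1} depends on neither. In particular, \eqref{eq:main2} does hold with $C'$ once $\|H\|_\beta$ is replaced by $\max\{\|H\|_\beta,\#\Rr\}$.
\end{rem}

The range may be infinite if the radii $R_h$ grow at most linearly.

\begin{theo}[{\cite[Theorem~1.4]{BBC19}}]\label{th:infinite}
Let $H$ satisfy \eqref{eq:PE} with $C_{hop}<\infty$. If $R_h\le C_H\max\{1,[h]_\infty\}$ for some $C_H\ge1$ and all $h\in\Rr$, then
\[
d_H\big(\sigma(H_\Xi),\sigma(H_\Theta)\big)\le C_{d,\Ll}\,\|H\|_\beta\,(C_H^\beta+C_{hop})\,\dOH(\Xi,\Theta)^\beta .
\]
\end{theo}

Both theorems follow from the next one, which makes no mention of pattern equivariance.

\begin{theo}\label{th:general}
Let $H$ be a Hamiltonian such that $\|t_h(\xi)-t_h(\eta)\|_\op\le L_h\,\dO(\xi,\eta)^\beta$ for all $h\in\Rr$ and $\xi,\eta\in\Omega$, where $\sum_hL_h<\infty$. Then
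\[
d_H\big(\sigma(H_\Xi),\sigma(H_\Theta)\big)\le\Lambda\,\big(2\,\dOH(\Xi,\Theta)\big)^\beta,\qquad
\Lambda:=\sum_{h\in\Rr}\big(L_h+2\,\|t_h\|_\infty\,[h]_1^\beta\big).
\]
\end{theo}

\begin{exam}
On $\{0,1\}^{\ZM^d}$, the potential $v(\xi)=\sum_y(1+|y|)^{-d-1}\xi(y)$ has no finite radius of influence. It is Lipschitz continuous for $\dO$, since the sites with $[y]_\infty\ge r$ contribute $O(1/r)$. Hence the spectrum of the associated discrete Schr\"odinger operator is Lipschitz continuous in the subshift.
\end{exam}

\subsection{Comments and Method}

The proof in \cite{BBC19} adapts a resolvent technique of Cornean and Purice \cite{CP12}. Local resolvents are glued by a Lipschitz partition of unity, two error terms are controlled by nonlinear superoperators, and the resulting approximate inverse is corrected by a Neumann series. Distant subshifts and infinite range need separate arguments.

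The simplest earlier approach we know of uses approximate eigenvectors and goes back to Avron, van Mouche and Simon \cite{AMS90}. One multiplies an approximate eigenvector by a tent function, estimates the commutator on average over the position of the tent, selects a good position, and transfers the localized vector to the second operator. Beckus and Takase \cite{BT25} developed this method for scalar kernels over amenable groups; see \cite{Bec26} for a survey. Theirs is the work closest to this note. For polynomial growth and sufficiently close subsystems, \cite[Theorem~1.3]{BT25} gives the exponent $1$ for locally constant kernels and $1/2$ for Lipschitz kernels. This recovers the finite alphabet case, but not the exponent $\beta$ for a general alphabet. The localization step itself, with an error inversely proportional to the size of the window, is studied in \cite{CCL24,HMT24,CLS26,Wit26}.

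We take the tent function and the summation over its translates from this line of work, so the analytic mechanism is not new. The isometry $J$ below is also a standard device, familiar from Fell's absorption principle and from property~A \cite{BO08,Sak14}. The simplification comes from two observations.

First, \emph{no localized vector has to be found}. We keep all translates of the tent and let each of them meet its own configuration $\eta_z\in\Theta$. Together they form one approximate eigenvector of $\bigoplus_zH_{\eta_z}$, whose spectrum lies in $\sigma(H_\Theta)$. A single pointwise inequality then replaces the commutator estimate, the selection of a window and the transfer.

Second, \emph{pattern equivariance can be discarded at the outset}. Two configurations at distance at most $\delta$ stay within distance $2\delta$ under all shifts of length up to $1/(2\delta)$. This is much stronger than the Lipschitz condition on the action assumed in \cite{BT25}, and it lets us choose the width of the tent from $\delta$ alone. No margin has to be left for the range or the radius of influence. Consequently the argument needs no smallness condition on $\delta$, no optimization of the width and no truncation of the Hamiltonian.

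\subsection{Organization of the paper}

Section~\ref{sec:frame} records two properties of the metric and one of the coefficients. The tent function is introduced in Section~\ref{sec:tool}, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Framework}\label{sec:frame}

\subsection{The configuration space}

\begin{lemma}\label{lem:metric}
Let $\xi,\eta\in\Omega$ and $\delta>0$.
\begin{itemize}
\item[(a)] For $\delta<1$, one has $\dO(\xi,\eta)\le\delta$ if and only if $d_\Aa(\xi(y),\eta(y))\le\delta$ whenever $[y]_\infty<1/\delta$.
\item[(b)] If $\dO(\xi,\eta)\le\delta$ and $[x]_\infty\le1/(2\delta)$, then $\dO(T^{-x}\xi,T^{-x}\eta)\le2\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the condition in \eqref{eq:metric} holds for some $r$, it holds for every smaller $r$. So both statements say that it holds for all $r<1/\delta$.

(b) As $\dO\le1$, we may assume $2\delta<1$. If $[y]_\infty<1/(2\delta)$, then $[x+y]_\infty<1/\delta$. Now use (a) in both directions.
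\end{proof}

\subsection{Hamiltonians}

\begin{lemma}\label{lem:holder}
Condition \eqref{eq:PE} implies the H\"older bound of Theorem~\ref{th:general} with
\[
L_h=c_h+2\,\|t_h\|_\infty\,R_h^\beta .
\]
\end{lemma}

\begin{proof}
Let $s>\dO(\xi,\eta)$. If $sR_h<1$, then $\|t_h(\xi)-t_h(\eta)\|_\op\le c_hs^\beta$ by Lemma~\ref{lem:metric}(a). Otherwise this norm is at most $2\|t_h\|_\infty\le2\|t_h\|_\infty(sR_h)^\beta$. Let $s\downarrow\dO(\xi,\eta)$.
\end{proof}

\section{A technical tool}\label{sec:tool}

For $f\in\ell^2(\Ll)$, write $(U_hf)(x):=f(x-h)$.

\begin{lemma}\label{lem:tent}
For every $\delta>0$ there is a unit vector $f\ge0$ in $\ell^2(\Ll)$, supported in $Q_{1/(2\delta)}$, such that
\[
\|U_hf-f\|\le2\,\big(2\delta\,[h]_1\big)^\beta,\qquad h\in\Ll .
\]
\end{lemma}

\begin{proof}
Let $n:=\lceil1/(2\delta)\rceil$ and $w(k):=\max\{n-|k|,0\}$ for $k\in\ZM$. Then $\|w\|^2=(2n^3+n)/3$ and $\|w(\cdot-1)-w\|^2=2n$. The unit vector $f(Mm):=\|w\|^{-d}\prod_jw(m_j)$ is supported in $Q_{n-1}\subseteq Q_{1/(2\delta)}$. A step along a basis vector of $\Ll$ changes it by at most $\sqrt3/n\le4\delta$ in norm. Hence $\|U_hf-f\|\le2\min\{1,2\delta[h]_1\}$, and $\min\{1,u\}\le u^\beta$ for $u\ge0$.
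\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:general}}

Fix $\delta>\dOH(\Xi,\Theta)$, $\xi\in\Xi$ and $E\in\sigma(H_\xi)$, and take $f$ from Lemma~\ref{lem:tent}. Both subshifts are invariant, so for every $z\in\Ll$ there is an $\eta_z\in\Theta$ with $\dO(T^{-z}\xi,T^{-z}\eta_z)\le\delta$. By Lemma~\ref{lem:metric}(b),
\begin{equation}\label{eq:close}
\dO(T^{-x}\xi,T^{-x}\eta_z)\le2\delta\qquad\text{whenever }f(x-z)\ne0 .
\end{equation}
Define an operator $K$ on $\bigoplus_{z\in\Ll}\Hh=\ell^2(\Ll\times\Ll)\otimes\CM^N$ and a map $J$ from $\Hh$ into this space by
\[
K:=\bigoplus_{z\in\Ll}H_{\eta_z},\qquad (J\psi)(z,x):=f(x-z)\,\psi(x).
\]
Then $K$ is bounded and self-adjoint with $\sigma(K)=\overline{\bigcup_z\sigma(H_{\eta_z})}\subseteq\sigma(H_\Theta)$, and $J$ is an isometry because $\|f\|=1$. By \eqref{eq:Ham},
\[
(KJ\psi-JH_\xi\psi)(z,x)=\sum_{h\in\Rr}\Big[t_h(T^{-x}\eta_z)\,(U_hf)(x-z)-t_h(T^{-x}\xi)\,f(x-z)\Big]\psi(x-h).
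\]
Add and subtract $t_h(T^{-x}\eta_z)f(x-z)$ in the bracket. By \eqref{eq:close}, the norm of the bracket is at most $g_h(x-z)$, where
\[
g_h:=L_h\,(2\delta)^\beta f+\|t_h\|_\infty\,|U_hf-f| .
\]
The function $(z,x)\mapsto g_h(x-z)\,|\psi(x-h)|$ has $\ell^2$-norm $\|g_h\|\,\|\psi\|$, as one sees by summing over $z$ first. The triangle inequality and Lemma~\ref{lem:tent} therefore give
\[
\|KJ-JH_\xi\|\le\sum_{h\in\Rr}\|g_h\|\le\Lambda\,(2\delta)^\beta .
\]
For every unit vector $\psi\in\Hh$, it follows from \eqref{eq:dist} that
\[
\dist\big(E,\sigma(H_\Theta)\big)\le\|(K-E)J\psi\|\le\|(H_\xi-E)\psi\|+\Lambda\,(2\delta)^\beta .
\]
The infimum of $\|(H_\xi-E)\psi\|$ is zero, again by \eqref{eq:dist}. Thus every point of $\sigma(H_\Xi)$ lies within $\Lambda(2\delta)^\beta$ of $\sigma(H_\Theta)$. Exchange $\Xi$ and $\Theta$, and let $\delta\downarrow\dOH(\Xi,\Theta)$. \qed

\subsection{Proof of Theorem~\ref{th:main}}

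By Lemma~\ref{lem:holder}, Theorem~\ref{th:general} applies with
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{h\in\Rr}c_h+2\sum_{h\in\Rr}\|t_h\|_\infty\big(R_h^\beta+[h]_1^\beta\big).
\end{equation}
Since $R_h^\beta+[h]_1^\beta\le2\kappa R_H^\beta(1+|h|^2)^{\beta/2}$ and $2^\beta\le2$, this gives \eqref{eq:main1}. Inequality \eqref{eq:main2} follows from $\sum_hc_h\le C_{hop}\|H\|_\beta$ and $\kappa,R_H,C_{hop}\ge1$. \qed

\subsection{Proof of Theorem~\ref{th:infinite}}

Now $R_h^\beta+[h]_1^\beta\le2\kappa C_H^\beta(1+|h|^2)^{\beta/2}$. So \eqref{eq:Lambda} gives $\Lambda\le(C_{hop}+4\kappa C_H^\beta)\|H\|_\beta$, and the claim follows from Theorem~\ref{th:general}. \qed

\begin{thebibliography}{99}

\bibitem{AMS90} J.~Avron, P.~H.~M.~van Mouche, B.~Simon, \emph{On the measure of the spectrum for the almost Mathieu operator}, Comm. Math. Phys. \textbf{132} (1990), 103--118.

\bibitem{Bec26} S.~Beckus, \emph{The butterflies' effects}, Habilitation thesis, Universit\"at Potsdam (2026), arXiv:2605.27150.

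\bibitem{BBC19} S.~Beckus, J.~Bellissard, H.~Cornean, \emph{H\"older continuity of the spectra for aperiodic Hamiltonians}, Ann. Henri Poincar\'e \textbf{20} (2019), 3603--3631. Statement numbers refer to arXiv:1901.07789.

\bibitem{BBdN18} S.~Beckus, J.~Bellissard, G.~De Nittis, \emph{Spectral continuity for aperiodic quantum systems I. General theory}, J. Funct. Anal. \textbf{275} (2018), 2917--2977.

\bibitem{BT25} S.~Beckus, A.~Takase, \emph{Spectral estimates of dynamically-defined and amenable operator families}, J. Spectr. Theory \textbf{15} (2025), 563--610, arXiv:2110.05763.

\bibitem{BO08} N.~P.~Brown, N.~Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, Graduate Studies in Mathematics \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{CCL24} S.~N.~Chandler-Wilde, R.~Chonchaiya, M.~Lindner, \emph{On spectral inclusion sets and computing the spectra and pseudospectra of bounded linear operators}, J. Spectr. Theory \textbf{14} (2024), 719--804.

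\bibitem{CLS26} S.~N.~Chandler-Wilde, M.~Lindner, C.~Seifert, \emph{Localisation of pseudospectra on discrete groups}, arXiv:2607.29354 (2026).

\bibitem{CP12} H.~D.~Cornean, R.~Purice, \emph{On the regularity of the Hausdorff distance between spectra of perturbed magnetic Hamiltonians}, arXiv:1202.5982 (2012).

\bibitem{HMT24} P.~Hege, M.~Moscolari, S.~Teufel, \emph{Computing the spectrum and pseudospectrum of infinite-volume operators from local patches}, arXiv:2403.19055 (2024).

\bibitem{Sak14} H.~Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. \textbf{690} (2014), 207--216.

\bibitem{Wit26} M.~Wittig, \emph{Spectral and pseudospectral approximation of finite-interaction-range operators in doubling metric measure spaces}, arXiv:2608.03526 (2026).

\end{thebibliography}

\end{document}
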